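# A short proof of soundness for first-order logic with isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsementzis proved that his calculus $\mathcal D_\cong$ for first-order logic with isomorphism is sound for its semantics in homotopy type theory. We give a short, self-contained proof, including the fact that the semantics is well defined. It consists of three elementary lemmas and one pass through the rules. It uses neither univalence, nor function extensionality, nor any fact about h-levels.

## 1. Introduction

First-order logic with isomorphism [T] adds sorts of paths, reflexivity witnesses and transport witnesses to Makkai's logic with dependent sorts, FOLDS [M]. Three rules, $(\rho)$, $(\tau\rho)$ and (J), govern the new sorts. The main result of [T], Theorem 5.4, says that the resulting calculus is sound in homotopy type theory (HoTT).

**Previous work.** The proof in [T] is the only one I know. It has three parts.

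1. *The semantics is well typed.* This is shown first for FOLDS and then for the full logic. Each time, the type of structures is treated by a nested induction on objects and arrows (Lemmas 2.6 and 4.13, with the auxiliary Lemma 4.12). Judgments are treated by a separate induction on a depth function (Theorems 2.11 and 4.22). The second pass also uses a finitary presentation of the syntax (Proposition 4.18).
2. *Formulas denote mere propositions* (Corollary 4.24). This rests on function extensionality, which follows from univalence by Voevodsky's theorem [U, §4.9].
3. *The rules are valid.* This is checked without truncation (Theorem 2.19) and then with it (Theorem 5.4). A weak form of (J) is verified and the full rule is reduced to it.

Palmgren [P] proves soundness and completeness for dependently sorted first-order logic, using hyperdoctrines over categories with families. Applying that theory here would still require interpreting the three new kinds of sort and verifying their rules.

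**What is new.** We still argue by induction on derivations and validate (J) by path induction. Three changes remove most of the rest.

- We interpret sorts on tuples of *terms*, rather than variables. Substitution is then automatic, and one typing lemma replaces all of part 1.
- We never prove that formulas denote mere propositions. A map $\|\phi\|\to\phi$ is all that is needed, and it is given by a plain λ-term.
- One lemma says that assuming $\rho(q)$ amounts to substituting reflexivity for $q$. It gives all three new rules, including (J) in its full form.

The underlying ideas have familiar sources. Matching tuples are the syntactic form of matching objects of inverse diagrams [M, S]. The stability argument comes from the Gödel–Gentzen translation; for its modal form in type theory see Aczel [A] and Gambino–Aczel [GA]. The proof uses no result from these works or from [T].

## 2. The statement

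This section recalls the definitions of [T], keeping only the conditions that we need.

### Signatures

Let $\mathcal L$ be a skeletal category with no non-identity endomorphisms and finitely many arrows out of each object. The number of objects reachable from $K$ drops along every non-identity arrow. Induction and recursion on $K$ refer to this number.

Write $\partial K$ for the set of non-identity arrows out of $K$, and $K_g$ for the codomain of $g$. A *$K$-tuple* is a family $\mathbf a=(a_g)_{g\in\partial K}$. For $g\in\partial K$ it restricts to the $K_g$-tuple $g_*\mathbf a=(a_{kg})_{k\in\partial K_g}$, and
$$k_*g_*\mathbf a=(kg)_*\mathbf a. \tag{1}$$
We list objects so that $K_g$ precedes $K$, and list $\partial K$ so that $kg$ precedes $g$. The tuple $\mathbf a\{g:=z\}$ is $\mathbf a$ with its entry at $g$ replaced by $z$.

A *signature* is such a category in which each object is either *non-logical*, and carries a number $h(N)\in\mathbb N\cup\{\infty\}$, or is of one of the following *logical* kinds.

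- $\cong_B$ has arrows $s,t:{\cong_B}\to B$ with $ks=kt$ for all $k\in\partial B$.
- $\rho_B$ has an arrow $r:\rho_B\to{\cong_B}$ with $sr=tr$.
- $\tau_f$ is indexed by a non-identity arrow $f:A\to B$ that is not a composite of two non-identity arrows. It has arrows $f_1,f_2:\tau_f\to A$ and $e:\tau_f\to{\cong_B}$ with
$$se=ff_1,\qquad te=ff_2,\qquad gf_1=gf_2\quad(g\in\partial A,\ g\neq f).$$

Every h-signature [T, Definition 3.2], and so every $\mathrm{FOL}_\cong$-signature, is a signature in this sense.

### Syntax and rules

A *sort in $\Gamma$* is an expression $K(\mathbf x)$, where $\mathbf x$ is a $K$-tuple of variables and $\Gamma$ contains the declaration $x_g:K_g(g_*\mathbf x)$ for each $g\in\partial K$. An *$\mathcal L$-context* is a list of declarations $x:S$ of distinct variables, each $S$ being a sort in the preceding list. By (1), every object $N$ gives an $\mathcal L$-context
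$$\Gamma_N=\big(v_g:K_g(g_*\mathbf v)\big)_{g\in\partial N}.$$

A *context morphism* $\alpha:\Gamma'\to\Gamma$ maps the variables of $\Gamma$ to those of $\Gamma'$, so that $\alpha x:S[\alpha]$ is in $\Gamma'$ whenever $x:S$ is in $\Gamma$.

Formulas are built from $\top,\bot$ by $\wedge,\vee,\to,\forall x{:}S,\exists x{:}S$, up to renaming of bound variables. A sort $S$ used as a formula means $\exists w{:}S.\top$. The notations $x\cong y$, $\rho(q)$ and $\tau(p,a,b)$ display only the entries at $(s,t)$, at $r$, and at $(e,f_1,f_2)$, respectively.

Sequents have the form $\Gamma\mid\phi\Rightarrow\psi$. All sequents in a rule must be well formed, and we omit $\Gamma$ when it does not change. The calculus $\mathcal D_\cong$ has the following rules.

*Structural rules.* These are identity, cut, and (Sub): from $\Gamma\mid\phi\Rightarrow\psi$ infer $\Gamma'\mid\phi[\alpha]\Rightarrow\psi[\alpha]$. Weakening and exchange of declarations are the cases of (Sub) in which $\alpha x=x$ for all $x$.

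*Two-way rules.*
$$\begin{array}{lrcl}
(\wedge)&\theta\Rightarrow\phi\ \text{ and }\ \theta\Rightarrow\psi&\text{iff}&\theta\Rightarrow\phi\wedge\psi\\
(\to)&\theta\wedge\phi\Rightarrow\psi&\text{iff}&\theta\Rightarrow\phi\to\psi\\
(\forall)&\Gamma,x{:}S\mid\theta\Rightarrow\phi&\text{iff}&\Gamma\mid\theta\Rightarrow\forall x{:}S.\phi\\
(\vee)&\phi\Rightarrow\theta\ \text{ and }\ \psi\Rightarrow\theta&\text{iff}&\phi\vee\psi\Rightarrow\theta\\
(\exists)&\Gamma,x{:}S\mid\phi\Rightarrow\theta&\text{iff}&\Gamma\mid\exists x{:}S.\phi\Rightarrow\theta
\end{array}$$

*First-order axioms.* These are $\phi\Rightarrow\top$, $\bot\Rightarrow\phi$, and
$$\begin{array}{ll}
(\exists\top)&\exists x{:}S.\phi\Rightarrow\exists x{:}S.\top\\
(\mathrm{Frob})&\phi\wedge\exists x{:}S.\psi\Rightarrow\exists x{:}S.(\phi\wedge\psi)\qquad(x\text{ not free in }\phi)\\
(\mathrm{Dist})&\phi\wedge(\psi\vee\chi)\Rightarrow(\phi\wedge\psi)\vee(\phi\wedge\chi).
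\end{array}$$

*Isomorphism rules.* With $\delta$ the substitution $y:=x,\ p:=q$:
$$(\rho)\quad\Gamma,x{:}S\mid\theta\Rightarrow\exists q{:}x\cong x.\,\rho(q)$$
$$(\tau\rho)\quad\Gamma,x{:}S,\,a{:}S',\,q{:}x\cong x\mid\rho(q)\wedge\theta\Rightarrow\tau(q,a,a)$$
$$(\mathrm J)\quad\frac{\Gamma,x{:}S,\,q{:}x\cong x\mid\rho(q)\wedge\theta[\delta]\Rightarrow\phi[\delta]}{\Gamma,x{:}S,\,y{:}S,\,p{:}x\cong y\mid\theta\Rightarrow\phi}$$

The classical calculus $\mathcal D^{\rm cl}_\cong$ adds $\top\Rightarrow\phi\vee(\phi\to\bot)$. The regular and coherent calculi use subsets of the listed rules.

### Semantics

Work in any extension of intensional Martin-Löf type theory with $\Pi,\Sigma,+,\mathbf 0,\mathbf 1$, identity types, propositional truncation, and a universe $\mathcal U$ closed under these. Let $\mathcal U^m$ be the type of small types of h-level $m$, with $\mathcal U^\infty=\mathcal U$. We identify its elements with their underlying types.

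Write $X\le Y$ if $X\to Y$ is inhabited in the current context. Truncation commutes with substitution, and in every context it satisfies
$$X\le\|X\|,\qquad X\le\|Y\|\ \text{ implies }\ \|X\|\le\|Y\|,\qquad\|\mathbf 0\|\le\mathbf 0. \tag{2}$$

Suppose given a term $M_N$ for each non-logical $N$. For a $K$-tuple $\mathbf a$ of terms, define an expression by recursion on $K$:
$$\begin{aligned}
[\![N]\!](\mathbf a)&:=M_N\,\mathbf a\qquad\text{(iterated application)},\\
[\![\cong_B]\!](\mathbf a)&:=\big(a_s=_{[\![B]\!](s_*\mathbf a)}a_t\big),\\
[\![\rho_B]\!](\mathbf a)&:=\big(a_r=_{[\![\cong_B]\!](r_*\mathbf a)}\mathsf{refl}_{a_{sr}}\big),\\
[\![\tau_f]\!](\mathbf a)&:=\big(a_{f_2}=_{[\![A]\!](f_{2*}\mathbf a)}\mathsf{trans}^P_{a_e}(a_{f_1})\big).
\end{aligned}$$
Here $\mathsf{trans}^P$ is transport in the family $P(z):=[\![A]\!]\big((f_{1*}\mathbf a)\{f:=z\}\big)$.

Interpret a sort $K(\mathbf x)$ by $[\![K]\!](\mathbf x)$, and a context declaration by declaration. Interpret $\top,\bot,\wedge,\to,\forall$ by $\mathbf 1,\mathbf 0,\times,\to,\Pi$, and put
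$$[\![\phi\vee\psi]\!]:=\big\|[\![\phi]\!]+[\![\psi]\!]\big\|,\qquad[\![\exists x{:}S.\phi]\!]:=\big\|\Sigma_{x:[\![S]\!]}[\![\phi]\!]\big\|.$$

Variables of the logic are chosen fresh for the $M_N$ and the ambient context. Each $[\![K]\!](\mathbf a)$ is a fixed expression with the entries of $\mathbf a$ inserted. Therefore
$$[\![K]\!](\mathbf a)[\sigma]=[\![K]\!](\mathbf a[\sigma]),\qquad\text{and hence}\qquad[\![\phi]\!][\alpha]=[\![\phi[\alpha]]\!], \tag{3}$$
for every substitution $\sigma$ fixing the $M_N$ and every context morphism $\alpha$. These are identities of expressions.

Put
$$T_N:=\Pi_{[\![\Gamma_N]\!]}\,\mathcal U^{h(N)}.$$
Taking the $M_N$ to be variables, let $\mathrm{HStruc}(\mathcal L)$ be the iterated $\Sigma$-type of the list $(M_N:T_N)_N$. A *structure* in a type-theoretic context $\Theta$ is a term $\mathcal M$ of this type, and its projections supply the terms $M_N$.

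The structure *satisfies* $\Gamma\mid\phi\Rightarrow\psi$ if $\Pi_{[\![\Gamma]\!]}([\![\phi]\!]\to[\![\psi]\!])$ is inhabited in $\Theta$. Equivalently, $[\![\phi]\!]\le[\![\psi]\!]$ in the context $\Theta,[\![\Gamma]\!]$.

> **Theorem.** Let $\mathcal L$ be a signature with finitely many non-logical objects.
>
> **(a)** $\mathrm{HStruc}(\mathcal L)$ is a closed type. In every structure, $\mathcal L$-contexts denote well-formed contexts, and sorts and formulas denote small types in them.
>
> **(b)** A structure satisfying a set $\mathbb T$ of sequents satisfies every sequent derivable from $\mathbb T$ in $\mathcal D_\cong$. If the type theory has excluded middle for mere propositions, the same holds for $\mathcal D_\cong^{\rm cl}$.

For HoTT and empty $\Theta$, part (b) is [T, Theorem 5.4]. The finiteness hypothesis is the one under which [T] defines structures. There may be infinitely many logical objects, h-levels may be infinite, and non-logical objects may depend on logical ones.

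**Reading the printed text.** Four small points are needed to match these definitions with [T].

- The premise of $(\to)$ is misprinted there as $\theta\wedge\phi\Rightarrow\phi$.
- Definition 4.1 transports the entry at $f_2$. We follow the type-correct Definition 4.20, which transports the entry at $f_1$.
- Transport "in position $f$" changes that position only, even if its variable is repeated. This is forced: for $p:x\cong y$, $a:A(x,x)$ and $b:A(y,x)$, the sort $\tau(p,a,b)$ must use the family $A(-,x)$.
- When $\partial N$ is empty, [T] gives $M_N$ a dummy argument of type $\mathbf 1$. This affects nothing below.

## 3. The proof

### Typing

Let $\Delta$ be a well-formed type-theoretic context. Call an object $K$ *available* in $\Delta$ if $\Delta\vdash M_N:T_N$ for every non-logical $N$ reachable from $K$, including $K$ itself if it is non-logical. Call a $K$-tuple $\mathbf a$ *matching* in $\Delta$ if
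$$\Delta\vdash a_g:[\![K_g]\!](g_*\mathbf a)\qquad\text{for all }g\in\partial K.$$

**Lemma 1.** *If $K$ is available and $\mathbf a$ is matching in $\Delta$, then $[\![K]\!](\mathbf a)$ is a small type in $\Delta$.*

*Proof.* Induct on $K$, for all $\Delta$ and $\mathbf a$ at once. Each $K_g$ is available and each $g_*\mathbf a$ is matching by (1), so the induction hypothesis applies to them.

*Case $K=N$ non-logical.* By (3), matching says exactly that the entries of $\mathbf a$ have the successive argument types of $M_N:T_N$.

*Case $K={\cong_B}$.* Since $s_*\mathbf a=t_*\mathbf a$, the terms $a_s$ and $a_t$ have the same type.

*Case $K=\rho_B$.* The type of $a_r$ is $a_{sr}=a_{tr}$. Since $sr=tr$, this is also the type of $\mathsf{refl}_{a_{sr}}$.

*Case $K=\tau_f$, with $f:A\to B$.* Put $\mathbf b=f_{1*}\mathbf a$ and $X=[\![B]\!](f_*\mathbf b)$. The equations $se=ff_1$ and $te=ff_2$ give
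$$a_e:\ a_{ff_1}=_Xa_{ff_2}.$$
Since $f$ is not a composite, changing the entry of $\mathbf b$ at $f$ changes none of the tuples $g_*\mathbf b$ for $g\in\partial A$. So $\mathbf b\{f:=z\}$ is matching in $\Delta,z{:}X$, and $P(z)$ is a small type there by induction.

Since $gf_1=gf_2$ for $g\ne f$, we have $\mathbf b\{f:=a_{ff_i}\}=f_{i*}\mathbf a$ for $i=1,2$. By (3), $P(a_{ff_i})$ is therefore the type of $a_{f_i}$. Thus $\mathsf{trans}^P_{a_e}(a_{f_1})$ is well typed and has the same type as $a_{f_2}$. ∎

**Proof of (a).** By definition, the tuple of a sort in $\Gamma$ is matching in $\Theta,[\![\Gamma]\!]$. Adding declarations one at a time, Lemma 1 therefore shows that $\Theta,[\![\Gamma]\!]$ is well formed whenever the objects occurring in $\Gamma$ are available in $\Theta$.

Now declare the variables $M_N:T_N$ in order. The objects occurring in $\Gamma_N$ are available in the context preceding $M_N$, so $T_N$ is a type there. Hence $\mathrm{HStruc}(\mathcal L)$ is a closed type.

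For the projections of a structure, all objects are available. So all contexts and sorts have well-formed interpretations. Those of formulas are built from them by type formers. ∎

### Truncation

Call a type $Z$ *stable* if $\|Z\|\le Z$. Stability is preserved by weakening and substitution. For stable $Z$,
$$\|X\|\le Z\quad\text{iff}\quad X\le Z. \tag{4}$$
Indeed, $X\le Z\le\|Z\|$ gives $\|X\|\le\|Z\|\le Z$ by (2), and the converse follows from $X\le\|X\|$.

This holds in every context, so other hypotheses may be present. Thus, *when the goal is stable, a hypothesis $\|X\|$ may be replaced by $X$.*

**Lemma 2.** *Every $[\![\phi]\!]$ is stable.*

*Proof.* The type $\mathbf 1$ is trivially stable, and $\mathbf 0$ and all types $\|X\|$ are stable by (2).

If $Y$ and $Z$ are stable, the projections and (4) give $\|Y\times Z\|\le Y$ and $\|Y\times Z\|\le Z$. So $Y\times Z$ is stable.

If $Z(x)$ is stable for $x:X$, put $W=\Pi_{x:X}Z(x)$. Evaluation at $x$ and (4) give $\|W\|\le Z(x)$. Abstracting $x$ gives $\|W\|\le W$. Implication is the non-dependent case. The lemma follows by induction on $\phi$. ∎

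### Reflexivity

For $q:x=x$, the formula $\rho(q)$ denotes $R(q):=\|(q=\mathsf{refl}_x)\times\mathbf 1\|$.

**Lemma 3.** *Let $C(q)$ be stable in the context $\Delta,\,q:x=x$. Then $R(q)\le C(q)$ in that context if and only if $C(\mathsf{refl}_x)$ is inhabited in $\Delta$.*

*Proof.* For the forward direction, substitute $\mathsf{refl}_x$ for $q$ and note that $R(\mathsf{refl}_x)$ is inhabited. For the converse, (4) lets us assume $w:q=\mathsf{refl}_x$. Transport the inhabitant of $C(\mathsf{refl}_x)$ along $w^{-1}$. ∎

### Proof of (b)

We check that each rule preserves satisfaction; the result then follows by induction on derivations. We drop the brackets $[\![\ ]\!]$.

*Structural rules.* Identity and cut are the identity function and composition. By (3), a context morphism $\alpha$ is a well-typed substitution between the interpreted contexts. It sends $F:\phi\to\psi$ to $F[\alpha]:\phi[\alpha]\to\psi[\alpha]$, which proves (Sub).

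*Two-way rules.* By Lemma 2 and (4), we may ignore the outer truncation of the antecedent in $(\vee)$ and $(\exists)$. Let $F,G$ witness the left side of a rule and $H$ its right side. Each side yields the other as follows.
$$\begin{array}{lll}
&\text{left to right}&\text{right to left}\\
(\wedge)&\lambda u.(Fu,Gu)&\mathsf{pr}_1\circ H,\quad\mathsf{pr}_2\circ H\\
(\to)&\lambda u.\lambda v.F(u,v)&\lambda(u,v).H\,u\,v\\
(\forall)&\lambda u.\lambda x.Fu&\lambda u.H\,u\,x\\
(\vee)&\mathsf{inl}\,u\mapsto Fu,\ \ \mathsf{inr}\,v\mapsto Gv\quad&H\circ\mathsf{inl},\quad H\circ\mathsf{inr}\\
(\exists)&\lambda(x,u).Fu&\lambda u.H(x,u)
\end{array}$$

*First-order axioms.* We have $\phi\le\mathbf 1$ and $\mathbf 0\le\phi$. In the other three axioms, remove the truncation from the hypothesis by (4), apply the map below, and truncate the result.
$$\begin{array}{ll}
(\exists\top)&(x,u)\mapsto(x,*)\\
(\mathrm{Frob})&(u,(x,v))\mapsto(x,(u,v))\\
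(\mathrm{Dist})&(u,\mathsf{inl}\,v)\mapsto\mathsf{inl}(u,v),\qquad(u,\mathsf{inr}\,v)\mapsto\mathsf{inr}(u,v)
\end{array}$$

*Isomorphism rules.* Each is an application of Lemma 3. The family $C$ is the interpretation of a formula in each case, so it is stable.

- $(\rho)$. Take the constant family $C=\|\Sigma_{q':x=x}R(q')\|$. Pairing with $q$ gives $R(q)\le C$, so $C$ is inhabited.
- $(\tau\rho)$. Take $C(q)=\|(a=\mathsf{trans}^P_q(a))\times\mathbf 1\|$, the interpretation of $\tau(q,a,a)$. Transport along reflexivity is the identity, so $C(\mathsf{refl}_x)$ is inhabited. Hence $R(q)\times\theta\le R(q)\le C(q)$.
- (J). Let $D(x,y,p)$ be the interpretation of $\theta\to\phi$, and take $C(q)=D(x,x,q)$. By (3) and currying, the premise says $R(q)\le C(q)$. So $D(x,x,\mathsf{refl}_x)$ is inhabited. Path induction gives an inhabitant of $D(x,y,p)$, which is the conclusion.

*Excluded middle.* Excluded middle for the mere proposition $\|\phi\|$ gives $\|\phi\|+\neg\|\phi\|$. Since $\|\phi\|\le\phi\le\|\phi\|$, we obtain $\phi+\neg\phi$, and hence its truncation. ∎

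## 4. Two by-products

The proof is complete. We record two consequences of how little it assumes.

**Other readings of $\vee$ and $\exists$.** Apart from excluded middle, we used only that truncation commutes with substitution and satisfies (2). The operations $X\mapsto X$ and $X\mapsto\neg\neg X$ have these properties too.

The first gives soundness of $\mathcal D_\cong$ under propositions-as-types, which includes the intuitionistic FOLDS soundness theorem [T, Theorem 2.19]. Under the second, excluded middle denotes $\neg\neg(\phi+\neg\phi)$, which is inhabited outright. So the same proof interprets $\mathcal D_\cong^{\rm cl}$ in Martin-Löf type theory with no axioms and no truncation.

**The calculus does not see h-levels.** Completeness is posed as a problem in [T, §6]. It would require additional rules. Take a signature whose only non-logical object is $O$, with $h(O)=2$, and which contains $\cong_O$ and $\rho_O$. Every structure satisfies
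$$x{:}O,\ q{:}x\cong x\mid\top\Rightarrow\rho(q),$$
because $O$ denotes a set.

Suppose this sequent were derivable in $\mathcal D_\cong^{\rm cl}$. The rules do not mention $h$, so we may reset $h(O)$ to $\infty$. Interpret $O$ as a univalent universe lying in $\mathcal U$, and use the double-negation reading. We get $\neg\neg(q=\mathsf{refl})$ for every loop $q$ in that universe. But the loop that swaps the two elements of $\mathbf 2$ satisfies $\neg(q=\mathsf{refl})$ [U, Example 3.1.9]. So, provided the type theory of [U] is consistent, the sequent is valid but not derivable.
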